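\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb,a4}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\el}{\mathrm e}
\newcommand{\ma}{\mathrm m}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\supp}{supp}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Maxwell equations with a general nonlinear law]{The fixed frequency inverse problem for Maxwell equations with a general nonlinear constitutive law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that boundary measurements for the nonlinear time-harmonic Maxwell equations, at one or finitely many fixed frequencies, determine the permittivity, the permeability, and the full nonlinear susceptibility tensors of all orders. No structure is imposed on the nonlinearity. The linear part may be any smooth isotropic medium, or a crystal whose permittivity and permeability are unknown functions times two unknown constant matrices. The main step is that tensor products of three or more solutions of linear Maxwell systems are complete, which is false for two. It is proved with complex geometric optics solutions whose amplitudes concentrate near planes.
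\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega$ be a bounded open subset of $\R^3$ with smooth boundary and outer unit normal $\nu$, and fix frequencies $\omega_1,\dots,\omega_N>0$, $N\ge1$. We write $U=(E_1,H_1,\dots,E_N,H_N)\in\C^{6N}$ for the electric and magnetic fields at these frequencies, and study the problem
\begin{equation}\label{bvp}
\begin{cases}
\curl E_l=i\omega_l\big(\mu_lH_l+M_l(x,U)\big)&\text{in }\Omega,\\
\curl H_l=-i\omega_l\big(\eps_lE_l+P_l(x,U)\big)&\text{in }\Omega,\\
\nu\times E_l=f_l&\text{on }\p\Omega,
\end{cases}
\qquad l=1,\dots,N.
\end{equation}
A smooth function $\gamma$ on $\overline\Omega$ with values in the complex symmetric $3\times3$ matrices will be called \emph{conformally constant} if $\Re\gamma$ is positive definite and $\gamma/\tr\gamma$ is independent of $x$. We make three assumptions:
\begin{enumerate}
\item[(H1)] each $\eps_l$ and each $\mu_l$ is conformally constant,
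\item[(H2)] if all $P_l$, $M_l$, $f_l$ are replaced by zero, then \eqref{bvp} has no nonzero solution in $L^2(\Omega)$,
\item[(H3)] $P_l,M_l\in C^\infty(\overline\Omega\times\C^{6N};\C^3)$, where $\C^{6N}$ is regarded as $\R^{12N}$, and $P_l,M_l=O(|U|^2)$ as $U\to0$.
\end{enumerate}
Condition (H1) covers smooth isotropic media. It also covers uniaxial and biaxial crystals of fixed orientation, possibly absorbing. The $2N$ constant matrices in it are unrelated to one another and are not assumed known.

Let $\mathcal T$ be the space of traces $\nu\times E|_{\p\Omega}$ of fields with $E,\curl E\in H^2(\Omega)$, with the quotient norm. By Theorem \ref{thm_wp}, for small $f=(f_1,\dots,f_N)\in\mathcal T^N$ the problem \eqref{bvp} has a unique small solution. The admittance map is
\[
\Lambda(f)=(\nu\times H_1,\dots,\nu\times H_N)|_{\p\Omega}.
\]
The question is whether $\Lambda$ determines the constitutive law $(\eps_l,\mu_l,P_l,M_l)_{l=1}^N$.

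The system \eqref{bvp} is the basic model of nonlinear optics. Second harmonic generation corresponds to $\omega_2=2\omega_1$, $P_2=\chi(x)(E_1,E_1)$ and $P_1=\chi'(x)(E_2,\overline{E_1})$, and the Kerr effect to $N=1$ and $P_1=\chi(x)(E_1,E_1,\overline{E_1})$. The susceptibilities here are tensors, whose components record the orientation and symmetry of the material. The uniqueness theorems known to us for \eqref{bvp} require them to have a special form, described by scalar functions or by one vector field. Our first main result removes all such restrictions.

\begin{thm}\label{thm_main}
Let $(\eps_l,\mu_l,P_l,M_l)_{l=1}^N$ and $(\tilde\eps_l,\tilde\mu_l,\tilde P_l,\tilde M_l)_{l=1}^N$ satisfy (H1)--(H3). Suppose that $\Lambda(f)=\tilde\Lambda(f)$ for all sufficiently small $f\in\mathcal T^N$. Then for all $l$ and all $m\ge2$ we have, in $\overline\Omega$,
\[
\eps_l=\tilde\eps_l,\quad \mu_l=\tilde\mu_l,\quad
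d_U^m(P_l,M_l)(\cdot,0)=d_U^m(\tilde P_l,\tilde M_l)(\cdot,0).
\]
In particular, if the nonlinearities are real analytic in $U$, the two laws coincide on $\overline\Omega\times\C^{6N}$.
\end{thm}

We now outline the proof. Its strategy comes from the work of C\^arstea, Feizmohammadi, Kian, Krupchyk and Uhlmann \cite{CFKKU} on scalar quasilinear conductivities. There, higher order linearization leads to a completeness problem for anisotropic products of solutions. That problem is solved with complex geometric optics (CGO) solutions whose amplitudes concentrate near two dimensional planes, a device which goes back to \cite{GU}.

By a \emph{medium} we mean a triple $(\omega,\eps,\mu)$ with $\omega\in\R\setminus\{0\}$ and $\eps,\mu$ conformally constant. Its solutions are the pairs $U=(E,H)$ with
\begin{equation}\label{maxwell}
LU:=(\curl H+i\omega\eps E,\ \curl E-i\omega\mu H)=0.
\end{equation}
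The completeness property that we need is the following.

\begin{prop}\label{prop_main}
Let $k\ge3$ and let $(\omega_j,\eps_j,\mu_j)$, $j=1,\dots,k$, be media. Let $T$ be an integrable function on $\Omega$ with values in the complex $k$-linear forms on $\C^6$. Suppose that
\begin{equation}\label{identity}
\int_\Omega T(x)(U_1,\dots,U_k)\,dx=0
\end{equation}
whenever $U_j\in C^\infty(\overline\Omega;\C^6)$ is a solution for the $j$th medium. Then $T=0$.
\end{prop}

This fails for $k=2$, whatever the media. Indeed, for $\psi\in C_0^\infty(\Omega)$ the expression
\[
\dv(\psi E_1\times E_2)=\nabla\psi\cdot(E_1\times E_2)+i\psi(\omega_1\mu_1H_1\cdot E_2-\omega_2E_1\cdot\mu_2H_2)
\]
has integral zero. Here and below the dot product on $\C^n$ is bilinear.

The localization in \cite{CFKKU} uses four solutions, two for each of two planes. Three solutions are handled there by a polarization argument which relies on the conductivity being scalar. A quadratic susceptibility gives three solutions and an arbitrary tensor, so two further ideas are needed.

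First, if the phases of two CGO solutions cancel, their product can be concentrated near a plane, and we leave the third solution arbitrary. The identity then says that a certain current radiates no field even after it has been cut down to a thin slab. Lemma \ref{lem_plane} shows that such a current is zero. Second, if the characteristic cones differ, three phases can cancel without being parallel. The amplitudes then solve different transport equations, and their products are complete. Between them, these two cases show that each $3\times3\times3$ block of $T$ vanishes on every plane in $\C^3$, and so is a multiple of the determinant. The next term of the asymptotics removes these multiples.

The first linearization leaves a linear problem, which we also have to solve, since $\eps$ and $\mu$ need not be proportional. This is our second main result.

\begin{thm}\label{thm_linear}
Let $(\omega,\eps_1,\mu_1)$ and $(\omega,\eps_2,\mu_2)$ be media satisfying (H2). If the admittance maps $\nu\times E\mapsto\nu\times H$ of \eqref{maxwell} agree, then $\eps_1=\eps_2$ and $\mu_1=\mu_2$ in $\Omega$.
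\end{thm}

Both theorems use data on the whole boundary. We do not treat linear parts whose optical axes vary from point to point.

We turn to earlier work. The linear problem was posed in \cite{SIC} and solved for isotropic media in \cite{OPS}, building on \cite{SU}; see \cite{CZ} for $C^1$ coefficients. Kenig, Salo and Uhlmann \cite{KSU} proved uniqueness when $\eps$ and $\mu$ are scalar multiples of the inverse of one known admissible metric. For unrelated $\eps$ and $\mu$, boundary determination was studied in \cite{HT}. We know of no earlier interior uniqueness theorem at one frequency for smooth nonanalytic media in which $\eps$ and $\mu$ are not proportional. A solution of the smooth anisotropic Calder\'on problem has recently been announced in \cite{OA}, and products of solutions in analytic backgrounds are studied in \cite{BLU}. These papers concern equations governed by a single metric and are not used here.

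Higher order linearization originates in \cite{KLU} and, for elliptic equations, in \cite{FO,LLLS}. For \eqref{bvp}, Assylbekov and Zhou recovered the scalar coefficients of the Kerr terms $a|E|^2E$ and $b|H|^2H$ on admissible manifolds \cite{AZ1}, and a vector valued susceptibility in a model of second harmonic generation \cite{AZ2}. C\^arstea \cite{C} treated terms $X(x,|E|^2)E$ and $Y(x,|H|^2)H$, and Lu \cite{Lu} obtained a partial data result for cubic terms of Kerr type. Reconstruction in a scalar model of second harmonic generation is considered in \cite{MMS}. The closest predecessor of Proposition \ref{prop_main} is the theorem of C\^arstea and Feizmohammadi \cite{CF} that tensor products of three or more gradients of Euclidean harmonic functions are dense. Their proof, by Gaussian quasimodes, also treats the antisymmetric part separately at a lower order.

Section \ref{sec_red} derives Theorem \ref{thm_main} from Proposition \ref{prop_main} and Theorem \ref{thm_linear}. The CGO solutions are constructed in Section \ref{sec_cgo}. Sections \ref{sec_prop} and \ref{sec_lin} prove Proposition \ref{prop_main} and Theorem \ref{thm_linear}. Appendix \ref{app_carleman} contains the weighted estimates, and Appendix \ref{app_wp} the direct problem.

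\section{Proof of Theorem \ref{thm_main}. Linearization of the admittance map}\label{sec_red}

Since $\eps$ and $\mu$ are symmetric, Green's formula for \eqref{maxwell} reads
\begin{equation}\label{green}
\int_\Omega(LU\cdot U'-U\cdot LU')\,dx=\int_{\p\Omega}\big((\nu\times H)\cdot E'+(\nu\times E)\cdot H'\big)\,dS.
\end{equation}
With $U_l=(E_l,H_l)$ and $F_l=i\omega_l(P_l,-M_l)$, the equations in \eqref{bvp} become
\begin{equation}\label{short}
L_lU_l+F_l(x,U)=0,\qquad l=1,\dots,N.
\end{equation}
The solution depends smoothly on $f$, by Theorem \ref{thm_wp}. By (H3), the differential of $\Lambda$ at $0$ is the direct sum of the admittance maps of the $L_l$. Theorem \ref{thm_linear} therefore gives $L_l=\tilde L_l$ for all $l$.

Let $m\ge2$, and assume that the differentials of $F$ and $\tilde F$ at $U=0$ agree in orders less than $m$. This holds for $m=2$ by (H3). Put $S_l=d^m_U(F_l-\tilde F_l)(\cdot,0)$. Let $V^1,\dots,V^m\in C^\infty(\overline\Omega;\C^{6N})$ solve the linearized system, with boundary data $f^1,\dots,f^m$. Let $U,\tilde U$ be the small solutions with data $\sum s_jf^j$, $s\in\R^m$.

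Differentiating \eqref{short} in $s$ and using (H2), we see successively that the derivatives of $U$ and $\tilde U$ at $s=0$ agree in orders $1,\dots,m-1$. Hence $W=\p_{s_1}\cdots\p_{s_m}(U-\tilde U)|_{s=0}$ satisfies
\[
L_lW_l+S_l(V^1,\dots,V^m)=0.
\]
Both tangential traces of $W_l$ vanish because $\Lambda=\tilde\Lambda$. By \eqref{green},
\begin{equation}\label{realid}
\int_\Omega S_l(V^1,\dots,V^m)\cdot V^0\,dx=0
\end{equation}
for every smooth $V^0$ with $L_lV^0=0$.

Fix $l_1,\dots,l_m$, and take $V^j$ to vanish except at the frequency with index $l_j$. The real multilinear map $S_l$ is a sum of $2^m$ maps, each of which is complex linear or antilinear in every argument. Replacing $V^j$ by $e^{it_j}V^j$ and taking Fourier coefficients in $t_1,\dots,t_m$, we obtain \eqref{realid} for each of these maps separately. The conjugates of the solutions for $(\omega,\eps,\mu)$ are exactly the solutions for the medium $(-\omega,\overline\eps,\overline\mu)$. Thus each identity has the form \eqref{identity} with $k=m+1\ge3$, and Proposition \ref{prop_main} gives $S_l=0$. Theorem \ref{thm_main} follows by induction on $m$.

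\section{Complex geometric optics solutions to the linear Maxwell system}\label{sec_cgo}

Fix open balls $D,D'$ with $\Omega\Subset D\Subset D'$. Given a medium, write
\[
\eps=\alpha A,\qquad \mu=\beta B,\qquad \alpha=\tr\eps,\qquad\beta=\tr\mu,
\]
and extend $\alpha,\beta$ to smooth functions on $\R^3$ with positive real parts. Their roots and logarithms are the principal ones. The constant matrices $A,B$ have trace one, so two such matrices are proportional only if they are equal. Each is a multiple of a matrix with positive definite real part, so its restriction to any nonzero real subspace is nondegenerate.

Let $\mathcal S$ be the space of solutions of \eqref{maxwell} in $C^\infty(\overline D;\C^6)$. We write $U=(U^\el,U^\ma)$ for the two halves of a vector in $\C^6$, and $G^\el=A$, $G^\ma=B$. Note that $LU=g$ implies
\begin{equation}\label{div}
i\omega\dv(\eps U^\el)=\dv g^\el,\qquad -i\omega\dv(\mu U^\ma)=\dv g^\ma.
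\end{equation}

The next two lemmas are proved in Appendix \ref{app_carleman}. Unlabelled norms are $L^2$ norms.

\begin{lem}\label{lem_carleman}
Let $G$ be $A$ or $B$. Let $\varphi=s\,\ell\cdot x+K(\ell\cdot x)^2/2$, where $\ell$ is a real unit vector, $s\in\R$ and $K>0$. For compactly supported functions $h$ and vector fields $V$ in $H^1(\R^3)$,
\[
K\|e^\varphi h\|^2\le\|e^\varphi\nabla h\|^2,\qquad
K\|e^\varphi V\|^2\le C\big(\|e^\varphi\curl V\|^2+\|e^\varphi\dv(GV)\|^2\big),
\]
where $C$ depends only on $G$.
\end{lem}

\begin{lem}\label{lem_solve}
For every $\rho\in\C^3$ there is a linear map $R_\rho:C^\infty(\R^3;\C^6)\to C^\infty(\overline D;\C^6)$ such that $L(e^{\rho\cdot x}R_\rho g)=e^{\rho\cdot x}g$ in $D$ and
\[
\|R_\rho g\|_{H^s(D)}\le C_s(1+|\rho|)^{s+2}\|g\|_{H^s(D')},\qquad s=0,1,\dots,
\]
with $C_s$ independent of $\rho$.
\end{lem}

A vector $\zeta\in\C^3\setminus\{0\}$ is \emph{$G$-null} if $G\zeta\cdot\zeta=0$. An $A$-null vector is \emph{regular} if $A=B$ or $B\zeta\cdot\zeta\neq0$, and regular $B$-null vectors are defined symmetrically. By B\'ezout's theorem this excludes at most four complex lines. For a regular $A$-null vector $\zeta$ we put
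\[
\theta=\begin{cases}\overline\zeta/|\zeta|^2,&A=B,\\ B\zeta/(B\zeta\cdot\zeta),&A\ne B,\end{cases}
\qquad \eta=A\zeta\times\theta,\qquad\kappa=B\eta\cdot\eta.
\]
In both cases
\begin{equation}\label{theta}
\theta\cdot\zeta=1,\qquad B\zeta\cdot\eta=0.
\end{equation}
The functions $\eta$ and $\kappa$ are continuous in $\zeta$, and do not change when $\zeta$ is multiplied by a nonzero complex number. All $O$-terms below refer to $\tau\to\infty$ and hold in $C^s(\overline D)$ for every $s$.

\begin{lem}\label{lem_cgo}
Let $\zeta$ be a regular $A$-null vector, and let $a\in C^\infty(\R^3)$ satisfy $A\zeta\cdot\nabla a=0$. There are solutions $(E,H)\in\mathcal S$ and smooth scalar functions $u$, depending on $\tau\ge1$, such that
\begin{equation}\label{cgo}
\begin{aligned}
u&=e^{\tau\zeta\cdot x}\alpha^{-1/2}\big(a+\tau^{-1}b+O(\tau^{-2})\big),\\
E&=\nabla u+e^{\tau\zeta\cdot x}\big(\tau^{-1}E'+O(\tau^{-2})\big),\\
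H&=e^{\tau\zeta\cdot x}\big(-i\omega\alpha^{1/2}a\,\eta+b'\zeta+O(\tau^{-1})\big).
\end{aligned}
\end{equation}
Here $b,b',E'$ are smooth and independent of $\tau$, and $b'=0$ if $A\ne B$. Moreover,
\begin{equation}\label{cgo2}
A\zeta\cdot E'=-\omega^2\kappa\alpha^{1/2}\beta a,\qquad
\dv(\eps\nabla u)=\omega^2\kappa\alpha^2\beta u+e^{\tau\zeta\cdot x}O(\tau^{-1}).
\end{equation}
\end{lem}

\begin{proof}
We first work with formal series $e^{\tau\zeta\cdot x}\sum_{j\ge j_0}\tau^{-j}c_j$, $c_j\in C^\infty(\R^3)$. An operator has order $r$ if it raises the highest power of $\tau$ by at most $r$. By \eqref{theta}, $\theta\cdot\nabla$ has an inverse $\mathcal I$ on such series, which commutes with derivatives and has leading part $\tau^{-1}$. Given scalar series $u,v$, the equations
\begin{equation}\label{ansatz}
E=\nabla u+i\omega\,\mathcal I(\mu H)\times\theta,\qquad
H=\nabla v-i\omega\,\mathcal I(\eps E)\times\theta
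\end{equation}
determine $E,H$ by iteration, and the map $(u,v)\mapsto(E,H)-\tau(u\zeta,v\zeta)$ has order $0$. Since $\curl(J\times\theta)=(\theta\cdot\nabla)J-\theta\dv J$, the pair $(E,H)$ solves \eqref{maxwell} as soon as $\dv(\eps E)=\dv(\mu H)=0$.

The last terms in \eqref{ansatz} contribute to these two divergences operators of order $0$ acting on $H$ and $E$, with leading parts
\[
-i\omega\alpha\beta\,BH\cdot\eta\qquad\text{and}\qquad -i\omega\alpha\beta\,B\zeta\cdot(AE\times\theta).
\]
By \eqref{theta}, both vanish on multiples of $\zeta$. The equations to be solved are therefore
\begin{equation}\label{scalar}
\dv(\eps\nabla u)+\mathcal P(u,v)=0,\qquad \dv(\mu\nabla v)+\mathcal Q(u,v)=0,
\end{equation}
with linear operators $\mathcal P,\mathcal Q$ of order $0$.

On amplitudes, the leading part of $\dv\eps\nabla$ is $c\mapsto2\tau\alpha^{1/2}A\zeta\cdot\nabla(\alpha^{1/2}c)$. That of $\dv\mu\nabla$ is the same with $\beta$ in place of $\alpha$ if $A=B$, and is multiplication by $\tau^2\beta B\zeta\cdot\zeta\ne0$ otherwise. A nonzero differential operator with constant coefficients is surjective on $C^\infty(\R^3)$, see \cite[Section 10.6]{H}. Hence the coefficients $u_j,v_j$ of $\tau^{-j}$ can be found recursively from \eqref{scalar}, starting with $u_0=\alpha^{-1/2}a$ and $v_0=0$. If $A\ne B$ then also $v_1=0$.

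By \eqref{ansatz}, the leading coefficient of $H$ is $H_0=v_1\zeta-i\omega\alpha^{1/2}a\eta$, and $E'=i\omega\beta BH_0\times\theta$. Thus $A\zeta\cdot E'=-i\omega\beta BH_0\cdot\eta$, which is the first formula in \eqref{cgo2}.

By Borel's lemma there are smooth functions $u$ and $U^\sharp$ having the above series for $u$ and $(E,H)$ as asymptotic expansions. Then $LU^\sharp=e^{\tau\zeta\cdot x}g$, where $g=O(\tau^{-\infty})$ in $C^\infty(\R^3)$. By Lemma \ref{lem_solve}, $U^\sharp-e^{\tau\zeta\cdot x}R_{\tau\zeta}g$ belongs to $\mathcal S$ and has the same expansion. The second formula in \eqref{cgo2} follows from the first and $\dv(\eps E)=0$.
\end{proof}

We say that these solutions have type $\el$. The symmetry
\begin{equation}\label{sym}
(E,H,\omega,\eps,\mu)\mapsto(H,E,-\omega,\mu,\eps)
\end{equation}
gives solutions of type $\ma$. So for $\sigma\in\{\el,\ma\}$, a regular $G^\sigma$-null vector $\zeta$, and an amplitude $a$ with $G^\sigma\zeta\cdot\nabla a=0$, there is $U=U[\sigma,\zeta,a]\in\mathcal S$ with
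\begin{equation}\label{cgo3}
\begin{aligned}
e^{-\tau\zeta\cdot x}U^\sigma&=\tau wa\zeta+w\nabla a+aY^\sigma+b^\sigma\zeta+O(\tau^{-1}),\\
e^{-\tau\zeta\cdot x}U^{\sigma'}&=aY^{\sigma'}+b^{\sigma'}\zeta+O(\tau^{-1}),\qquad\sigma'\ne\sigma.
\end{aligned}
\end{equation}
Here $w$ is $\alpha^{-1/2}$ or $\beta^{-1/2}$. The smooth vector fields $Y^\el,Y^\ma$ do not depend on $a$, while the scalar functions $b^\el,b^\ma$ may.

\section{Proof of Proposition \ref{prop_main}}\label{sec_prop}

\subsection{Amplitudes concentrating near a plane}

\begin{lem}\label{lem_plane}
Fix a medium and $Z\in\C^3\setminus\{0\}$. Let $f$ be a $\C^6$-valued distribution with compact support in $D$. Suppose that $\langle f,aU\rangle=0$ for all $U\in\mathcal S$ and all $a\in C^\infty(\R^3)$ with $Z\cdot\nabla a=0$. Then $f=0$.
\end{lem}

\begin{proof}
Let $n$ be a real unit vector orthogonal to $\Re Z$ and $\Im Z$, and let $t=n\cdot x$. For $\phi\in C_0^\infty(\R)$ the amplitude $\phi(t)$ is allowed. Define a distribution $W_\phi$ on $\R^3$ by
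\[
\langle W_\phi,g\rangle=\langle f,\phi(t)V\rangle,\qquad\text{where } V\in C^\infty(\overline D;\C^6),\quad LV=g\text{ in }D.
\]
By hypothesis the choice of $V$ does not matter. The choice $V=R_0g$ shows that the expression is continuous in $(\phi,g)$. Clearly $\supp W_\phi\subset\overline D$. Since $L$ equals its transpose,
\begin{equation}\label{Wphi}
LW_\phi=\phi(t)f\quad\text{in }\R^3.
\end{equation}

We claim that $W_\phi$ lives on the same planes as the amplitude. Suppose that $\supp\phi\subset I$ and $\supp g\subset\{t\in I'\}$, where $I,I'$ are disjoint compact intervals. Take
\[
V=e^{\lambda t}R_{\lambda n}(e^{-\lambda t}g),\qquad\lambda\in\R,
\]
with the sign of $\lambda$ chosen so that $\lambda(s-s')\le-c|\lambda|$ for $s\in I$, $s'\in I'$, where $c>0$. By Lemma \ref{lem_solve}, $\phi(t)V\to0$ in $C^\infty(\overline D)$ as $|\lambda|\to\infty$. Hence $\langle W_\phi,g\rangle=0$.

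The Schwartz kernel of $\phi\mapsto W_\phi$ is thus a distribution on $\R_s\times\R^3_x$ with compact support in the hyperplane $s=n\cdot x$. Such a distribution is a finite sum of transversal derivatives of distributions on the hyperplane, see \cite[Theorems 5.2.1 and 2.3.5]{H}. This means that
\[
W_\phi=\sum_{j=0}^J\phi^{(j)}(t)W_j,
\]
with compactly supported distributions $W_j$ independent of $\phi$. In an identity between such sums we may compare the coefficients of $\phi^{(j)}$, as one sees by taking $\phi(s)=e^{\lambda s}$ on a large interval.

The coefficient of $\phi^{(J+1)}$ in \eqref{Wphi} gives $n\times W_J^\el=n\times W_J^\ma=0$. If $J\ge1$, the same coefficient in the corresponding equations \eqref{div} gives $n\cdot\eps W_J^\el=n\cdot\mu W_J^\ma=0$. As $\eps n\cdot n$ and $\mu n\cdot n$ never vanish, we then have $W_J=0$. We may therefore take $J=0$, and obtain
\[
f=LW,\qquad W=(h^\el n,h^\ma n),
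\]
with scalar distributions $h^\el,h^\ma$. Since $n\cdot\curl(hn)=0$ for any $h$, they are given by
\begin{equation}\label{normal}
n\cdot f^\el=i\omega(\eps n\cdot n)h^\el,\qquad n\cdot f^\ma=-i\omega(\mu n\cdot n)h^\ma.
\end{equation}

Finally choose $q\in\C^3$ with $Z\cdot q=0$ and $q\times n\neq0$, and put $z=q\cdot x$. The distribution $zf$ also satisfies the hypothesis, and by \eqref{normal} the field associated with it is $zW$. Therefore
\[
0=L(zW)-zLW=(h^\ma\,q\times n,\ h^\el\,q\times n).
\]
So $W=0$ and $f=0$.
\end{proof}

\subsection{The case $k=3$. Reduction to determinants}

Extend $T$ by zero to $\R^3$. Objects belonging to the $j$th medium carry the subscript $j$. Write
\[
T(U_1,U_2,U_3)=\sum_{\sigma\in\{\el,\ma\}^3}T^\sigma(U_1^{\sigma_1},U_2^{\sigma_2},U_3^{\sigma_3}),
\]
where the $T^\sigma$ are trilinear forms on $\C^3$.

Call a two dimensional complex subspace $\Pi\subset\C^3$ \emph{generic} if each of the six matrices $A_j,B_j$ is nondegenerate on $\Pi$, and no vector of $\Pi$ is null for two unequal matrices among them. These conditions exclude the planes tangent to one of six conics or passing through one of finitely many points of the projective plane. So generic planes are dense. For each of the six matrices, a generic plane has a basis of null vectors, and they are regular.

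Fix $\sigma$, put $G_j=G_j^{\sigma_j}$, and let $\Pi$ be generic. We claim that
\begin{equation}\label{claim}
T^\sigma(\zeta_1,\zeta_2,\zeta_3)=0\quad\text{whenever $\zeta_j\in\Pi$ is $G_j$-null, $j=1,2,3$.}
\end{equation}

\emph{Case 1: two of the vectors are parallel.} After relabelling and scaling, $\zeta_1=-\zeta_2=\zeta$. Insert in \eqref{identity}
\begin{equation}\label{choice1}
U_1=U_1[\sigma_1,\zeta,a],\qquad U_2=U_2[\sigma_2,-\zeta,1],
\end{equation}
and an arbitrary $U_3\in\mathcal S_3$ independent of $\tau$. Dividing by $\tau^2$ and using \eqref{cgo3}, we get
\[
\sum_{\sigma'\in\{\el,\ma\}}\int a\,w_1w_2\,T^{\sigma_1\sigma_2\sigma'}(\zeta,\zeta,U_3^{\sigma'})\,dx=0
\]
for all $a$ with $G_1\zeta\cdot\nabla a=0$. Lemma \ref{lem_plane} for the third medium gives $T^\sigma(\zeta,\zeta,\cdot)=0$.

\emph{Case 2: no two of the vectors are parallel.} As they lie in a plane, we can scale them so that $\zeta_1+\zeta_2+\zeta_3=0$. The vectors $G_1\zeta_1$ and $G_2\zeta_2$ are linearly independent. Otherwise $G_1\zeta_1$ would be orthogonal to both $\zeta_1$ and $\zeta_2$, and $G_1$ would be degenerate on $\Pi$. Hence every $\xi\in\C^3$ can be written as $\xi_1+\xi_2$ with $G_j\zeta_j\cdot\xi_j=0$. Take
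\begin{equation}\label{choice2}
U_j=U_j[\sigma_j,\zeta_j,a_j],\qquad a_1=e^{\xi_1\cdot x},\quad a_2=e^{\xi_2\cdot x},\quad a_3=1.
\end{equation}
Dividing \eqref{identity} by $\tau^3$, we obtain
\[
\int e^{\xi\cdot x}w_1w_2w_3\,T^\sigma(\zeta_1,\zeta_2,\zeta_3)\,dx=0,\qquad\xi\in\C^3.
\]
Fourier inversion completes the proof of \eqref{claim}.

By trilinearity $T^\sigma$ vanishes on $\Pi\times\Pi\times\Pi$ for generic $\Pi$, and by continuity for all $\Pi$. In particular it vanishes when two arguments coincide. Thus
\begin{equation}\label{det}
T^\sigma=c^\sigma(x)\det,\qquad\sigma\in\{\el,\ma\}^3,
\end{equation}
where $c^\sigma\in L^1(\R^3)$ is supported in $\overline\Omega$.

\subsection{The case $k=3$. Removal of the determinants}

Let $\mathcal C$ be the set of linear combinations of the eight functions $c^\sigma$ with coefficients in $C^\infty(\R^3)$. We show that, in the sense of distributions on $\R^3$,
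\begin{equation}\label{grad}
\nabla c^\sigma\in\mathcal C^3\quad\text{for every }\sigma.
\end{equation}

Suppose first that two of the matrices $G_j$ are equal, say $G_1=G_2$. Let $\zeta$ be a $G_1$-null vector in a generic plane, and use \eqref{choice1} with an arbitrary $U_3\in\mathcal S_3$. By \eqref{det} there is no term of order $\tau^2$. The functions $b$ of \eqref{cgo3} do not appear at order $\tau$, because $\det(\zeta,\zeta,\cdot)=0$. That order therefore gives
\[
\sum_{\sigma'}\int w_1w_2\,c^{\sigma_1\sigma_2\sigma'}\det(\zeta,\nabla a,U_3^{\sigma'})\,dx+\int a\,r\cdot U_3\,dx=0,
\]
where $r\in\mathcal C^6$ is independent of $a$ and $U_3$. For a compactly supported field $V$ we have
\[
\int\det(\zeta,\nabla a,V)\,dx=-\langle\zeta\cdot\curl V,a\rangle.
\]
Apply this with $V=w_1w_2c^{\sigma_1\sigma_2\sigma'}U_3^{\sigma'}$, and eliminate $\curl U_3^{\sigma'}$ by \eqref{maxwell}. The result is $\langle f,aU_3\rangle=0$, where $f$ is independent of $a$ and $U_3$ and
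\[
f^{\sigma'}+w_1w_2\,\zeta\times\nabla c^{\sigma_1\sigma_2\sigma'}\in\mathcal C^3,\qquad\sigma'\in\{\el,\ma\}.
\]
By Lemma \ref{lem_plane}, $f=0$, so that $\zeta\times\nabla c^\sigma\in\mathcal C^3$. Two independent choices of $\zeta$ give \eqref{grad}.

Suppose next that $G_1,G_2,G_3$ are distinct. Then Case 2 applies in every generic plane $\Pi$, and we use \eqref{choice2}. Put
\[
p=\zeta_1\times\zeta_2=\zeta_2\times\zeta_3=\zeta_3\times\zeta_1.
\]
Since $p\cdot\zeta_j=0$, there is no term of order $\tau^3$, and the functions $b$ do not appear at order $\tau^2$. The three terms containing $\nabla a_j$ add up to a derivative of $a_1a_2a_3$, and we obtain
\[
\int\big(w_1w_2w_3\,c^\sigma\,p\cdot\nabla e^{\xi\cdot x}+r\,e^{\xi\cdot x}\big)\,dx=0,\qquad\xi\in\C^3,
\]
with $r\in\mathcal C$ independent of $\xi$. Hence $p\cdot\nabla c^\sigma\in\mathcal C$. The normals $p$ of generic planes span $\C^3$, so \eqref{grad} holds in this case too.

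By \eqref{grad}, the vector $c=(c^\sigma)$ satisfies $\p_jc=\Gamma_jc$ in $\R^3$, $j=1,2,3$, with smooth matrices $\Gamma_j$. It has compact support, so it lies in some $H^s(\R^3)$, and the system puts it in $H^{s+1}(\R^3)$. Thus $c$ is smooth. Along each line it solves a linear homogeneous ordinary differential equation and vanishes far away. So $c=0$, and $T=0$.

\subsection{The case $k\ge4$}

We use induction on $k$. Freezing the last solution gives $T(\cdot,\dots,\cdot,U)=0$ for every $U\in\mathcal S_k$. Take three solutions \eqref{cgo3} of each type, with $a=1$ and linearly independent vectors $\zeta$. For large $\tau$ their values form a basis of $\C^6$ at every point of $\overline D$. Hence $T=0$, and Proposition \ref{prop_main} is proved.

\section{Proof of Theorem \ref{thm_linear}}\label{sec_lin}

Let $U_j=(E_j,H_j)\in\mathcal S_j$, $j=1,2$. By assumption there is $\tilde U$ with $L_2\tilde U=0$ in $\Omega$ and the same tangential traces as $U_1$. Formula \eqref{green} for $L_2$, applied to $U_1-\tilde U$ and $U_2$, gives
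\begin{equation}\label{linid}
\int_\Omega\big((\eps_1-\eps_2)E_1\cdot E_2-(\mu_1-\mu_2)H_1\cdot H_2\big)\,dx=0.
\end{equation}
This identity is preserved by the symmetry \eqref{sym}.

\subsection{Recovery of the constant matrices}

For almost every real unit vector $n$, the function $n\cdot x$ attains its maximum over $\overline\Omega$ at a single point $x_0$, and the curvature of $\p\Omega$ at $x_0$ is nonzero. Indeed, the support function of $\overline\Omega$ is differentiable almost everywhere, and Sard's theorem applies to the Gauss map. For such $n$, the section of $\Omega$ by the plane $n\cdot(x_0-x)=s$ shrinks to $x_0$ as $s\to0^+$, and its area is $cs+o(s)$ with $c>0$. Consequently, for continuous $\Phi$ and $\Re\lambda>0$,
\begin{equation}\label{laplace}
\tau^2\int_\Omega e^{\tau\lambda n\cdot(x-x_0)}\big(\Phi+O(\tau^{-1})\big)\,dx\to c\lambda^{-2}\Phi(x_0).
\end{equation}

Let $\xi\perp n$ be a real unit vector. Choose $A_j$-null vectors
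\[
\zeta_1=i\xi+\lambda_1n,\qquad\zeta_2=-i\xi+\lambda_2n,\qquad\Re\lambda_j>0.
\]
This is possible because the quadratic equation for $\lambda_j$ has no purely imaginary root, and this remains true while $\eps_j(x_0)$ is deformed linearly to the identity. Both vectors are regular except for finitely many $\xi$. With $y=n\times\xi$, the numbers $d_j=A_j\zeta_j\cdot n$ satisfy
\[
d_j^2=(A_jn\cdot n)(A_j\xi\cdot\xi)-(A_jn\cdot\xi)^2=(\adj A_j)y\cdot y\ne0.
\]
Also $A_j\zeta_1\cdot\zeta_2=\lambda d_j$, where $\lambda=\lambda_1+\lambda_2$.

Inserting $U_j[\el,\zeta_j,1]$ in \eqref{linid} and using \eqref{laplace}, we get $\alpha_1(x_0)d_1=\alpha_2(x_0)d_2$. So the quotient of the quadratic forms $\adj A_1$ and $\adj A_2$ is constant on $n^\perp\setminus\{0\}$. By continuity this holds for every $n$, and the quotient is constant on $\R^3\setminus\{0\}$. Thus $A_1$ and $A_2$ are proportional, so $A_1=A_2=:A$. By \eqref{sym}, $B_1=B_2=:B$.

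\subsection{Recovery of the scalar factors}

Put $\Delta_A=\dv A\nabla$ and
\begin{gather*}
f=1_\Omega\frac{\alpha_1-\alpha_2}{2\alpha_1^{1/2}\alpha_2^{1/2}},\qquad
g=1_\Omega\frac{\beta_1-\beta_2}{2\beta_1^{1/2}\beta_2^{1/2}},\\
X_j=\tfrac12\nabla\log\alpha_j,\qquad q_j=\alpha_j^{-1/2}\Delta_A\alpha_j^{1/2},\qquad k_j=\omega\alpha_j^{1/2}\beta_j^{1/2}.
\end{gather*}
For a compactly supported distribution $\Phi$ let $\widehat\Phi(\xi)=\langle\Phi,e^{\xi\cdot x}\rangle$, $\xi\in\C^3$.

For a dense set of $\xi\in\C^3$, the plane $\Pi_\xi=\{\zeta:A\zeta\cdot\xi=0\}$ is spanned by two regular $A$-null vectors. Let $\zeta$ be one of them, let $a=e^{\xi\cdot x}$, and take $U_1[\el,\zeta,a]$ and $U_2[\el,-\zeta,1]$. With $u_j$ as in Lemma \ref{lem_cgo}, set
\[
v_j=\alpha_j^{1/2}u_j,\qquad J=A(v_2\nabla v_1-v_1\nabla v_2),\qquad Q_j=q_j+\kappa k_j^2.
\]
Then $v_1v_2=a+O(\tau^{-1})$, and \eqref{cgo2} says that $\Delta_Av_j=Q_jv_j+e^{\pm\tau\zeta\cdot x}O(\tau^{-1})$. Hence
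\begin{gather}
J=2\tau aA\zeta+O(1),\qquad \dv J=(Q_1-Q_2)a+O(\tau^{-1}),\label{J}\\
2A\nabla v_1\cdot\nabla v_2=\Delta_Aa-(Q_1+Q_2)a+O(\tau^{-1}).\notag
\end{gather}
We have $\alpha_j^{1/2}\nabla u_j=\nabla v_j-X_jv_j$. By \eqref{cgo2}, the two terms containing $E_1'$ and $E_2'$ contribute $\kappa(k_1^2+k_2^2)a$ to $\alpha_1^{1/2}\alpha_2^{1/2}AE_1\cdot E_2$. Using also \eqref{theta} and $b'B\zeta\cdot\zeta=0$, we find that in $\Omega$, up to $O(\tau^{-1})$,
\begin{align*}
(\eps_1-\eps_2)E_1\cdot E_2&=f\Big(\Delta_Aa-A(X_1+X_2)\cdot\nabla a+(X_1-X_2)\cdot J\\
&\qquad+\big(2AX_1\cdot X_2-q_1-q_2+\kappa(k_1^2+k_2^2)\big)a\Big),\\
-(\mu_1-\mu_2)H_1\cdot H_2&=2\kappa k_1k_2\,g\,a.
\end{align*}

Let $Y=f(X_1-X_2)$. The term of order $\tau$ in \eqref{linid} gives $A\zeta\cdot\widehat Y(\xi)=0$ for both choices of $\zeta$. Thus $\xi\times\widehat Y(\xi)=0$ for all $\xi$, that is, $\curl Y=0$ in $\R^3$. So $Y=\nabla\psi$, where $\psi$ is Lipschitz and supported in the convex hull of $\overline\Omega$. We integrate $\nabla\psi\cdot J$ by parts, use \eqref{J}, and let $\tau\to\infty$ in \eqref{linid}. This gives
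\begin{equation}\label{Phi}
\widehat\Phi_0(\xi)+\kappa(\zeta)\widehat\Phi_1(\xi)=0,
\end{equation}
where
\begin{align*}
\Phi_0&=\Delta_Af+\dv\big(fA(X_1+X_2)\big)+(2AX_1\cdot X_2-q_1-q_2)f-(q_1-q_2)\psi,\\
\Phi_1&=(k_1^2+k_2^2)f+2k_1k_2g-(k_1^2-k_2^2)\psi.
\end{align*}

If $\kappa$ is constant, then $\Phi_0+\kappa\Phi_1=0$. Otherwise choose regular $A$-null vectors with $\kappa(\zeta)\ne\kappa(\zeta')$. They are linearly independent, and for all $\xi$ near $A\zeta\times A\zeta'$ the plane $\Pi_\xi$ contains null vectors close to each of them. By \eqref{Phi}, the entire functions $\widehat\Phi_0,\widehat\Phi_1$ vanish on an open set, so $\Phi_0=\Phi_1=0$.

In either case $\Phi_0+\kappa_0\Phi_1=0$ in $\R^3$ for a constant $\kappa_0$. Since $f,g,\psi\in L^2$ and $\Delta_A$ is elliptic, this gives $f\in H^1(\R^3)$, then $f\in H^2(\R^3)$, and
\[
|\dv(A\nabla f)|+|\nabla\psi|\le C(|\nabla f|+|f|+|g|+|\psi|).
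\]
By \eqref{sym}, $g\in H^2(\R^3)$, and there is a compactly supported Lipschitz function $\psi'$ with
\[
|\dv(B\nabla g)|+|\nabla\psi'|\le C(|\nabla g|+|f|+|g|+|\psi'|).
\]
Let $\Psi=(\nabla f,\nabla g,f,g,\psi,\psi')$. Applying Lemma \ref{lem_carleman} to each entry, we obtain $K\|e^\varphi\Psi\|^2\le C\|e^\varphi\Psi\|^2$ with $C$ independent of $K$. Hence $f=g=0$, which proves Theorem \ref{thm_linear}.

\appendix

\section{Proofs of Lemmas \ref{lem_carleman} and \ref{lem_solve}}\label{app_carleman}

Convexified linear weights were used for Dirac operators in \cite{ST}. The point here is that the same weight works for both $A$ and $B$.

\begin{proof}[Proof of Lemma \ref{lem_carleman}]
By density we may assume that $h$ and $V$ are smooth. Regard $\varphi$ as a function of $t=\ell\cdot x$. For $y\in C_0^\infty(\R)$, $\lambda\in\C$ and $w=e^{\varphi-it\Im\lambda}y$, an integration by parts gives
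\begin{equation}\label{oned}
\|e^\varphi(y'-\lambda y)\|^2=\|w'\|^2+\|(\varphi'+\Re\lambda)w\|^2+K\|w\|^2\ge K\|e^\varphi y\|^2.
\end{equation}
With $\lambda=0$ this yields the estimate for $h$.

Take the Fourier transform of $V$ along $\ell^\perp$. For a fixed frequency, choose a positively oriented orthonormal frame in which $\nabla$ becomes $(\p_t,ik,0)$, $k\in\R$. Then
\[
\curl V=(ikV_3,\ -V_3',\ V_2'-ikV_1),
\]
and $\dv(GV)$ equals $G_{11}V_1'+ik(2G_{12}V_1+G_{22}V_2)$ plus a combination of the components of $\curl V$. So, up to errors bounded by $C(|\curl V|+|\dv(GV)|)$,
\[
V_3'=0,\qquad
\begin{pmatrix}V_1\\V_2\end{pmatrix}'=ik\begin{pmatrix}-2G_{12}/G_{11}&-G_{22}/G_{11}\\1&0\end{pmatrix}\begin{pmatrix}V_1\\V_2\end{pmatrix}.
\]
The numbers $G_{11}$ and $G_{11}G_{22}-G_{12}^2$ are nonzero, and they are bounded away from zero because the set of frames is compact. The matrix can therefore be diagonalized by a change of basis which, together with its inverse, is uniformly bounded. Apply \eqref{oned} to the three resulting scalar equations and use Plancherel's theorem.
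\end{proof}

\begin{proof}[Proof of Lemma \ref{lem_solve}]
Let $L_\rho=e^{-\rho\cdot x}Le^{\rho\cdot x}$ and $W\in C_0^\infty(D';\C^6)$. Apply Lemma \ref{lem_carleman} with $s\ell=-\Re\rho$ to both halves of $V=e^{\rho\cdot x}W$. By \eqref{maxwell} and \eqref{div}, $\curl V^\sigma$ and $\dv(G^\sigma V^\sigma)$ are bounded pointwise by $C(|V|+|LV|+|\nabla LV|)$. We fix $K$ large enough to absorb the terms $|V|$. The quadratic part of $\varphi$ is then bounded on $D'$, and we get
\[
\|W\|\le C(1+|\rho|)\|L_\rho W\|_{H^1},\qquad\rho\in\C^3.
\]
The transpose of $L_\rho$ is $L_{-\rho}$. The functional $L_{-\rho}W\mapsto\int g\cdot W\,dx$ is bounded on a subspace of $H^1_0(D')$, and we extend it by zero on the orthogonal complement. This gives $r\in H^{-1}(D')$, linear in $g$, with $L_\rho r=g$ in $D'$ and $\|r\|_{H^{-1}}\le C(1+|\rho|)\|g\|_{L^2(D')}$.

The operators $(\curl,\dv G^\sigma)$ have injective symbols. Interior elliptic regularity and \eqref{div} therefore give, for $D_1\Subset D_2\subset D'$ and $s\ge0$,
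\[
\|r\|_{H^s(D_1)}\le C(1+|\rho|)\big(\|r\|_{H^{s-1}(D_2)}+\|g\|_{H^s(D')}\big).
\]
Iterating this $s+1$ times shows that $R_\rho g=r|_{\overline D}$ has the required properties.
\end{proof}

\section{Well-posedness of the nonlinear Maxwell system}\label{app_wp}

The argument in this appendix is standard. Let $\mathcal X$ be the Hilbert space of pairs $(E,H)$ with $E,H,\curl E,\curl H\in H^2(\Omega)$.

\begin{thm}\label{thm_wp}
Assume (H1)--(H3). There are neighborhoods of $0$ in $\mathcal T^N$ and in $\mathcal X^N$ such that for each $f$ in the first, \eqref{bvp} has exactly one solution $U$ in the second. The maps $f\mapsto U$ and $f\mapsto\Lambda(f)\in\mathcal T^N$ are $C^\infty$ maps of real Banach spaces.
\end{thm}

\begin{proof}
We use the following regularity statement, for $\gamma=\eps$ or $\mu$ and $s=1,2$. Let $V\in L^2(\Omega)$ and $\curl V,\dv(\gamma V)\in H^{s-1}(\Omega)$. If $\nu\times V=0$ or $\nu\cdot\gamma V\in H^{s-1/2}(\p\Omega)$, then $V\in H^s(\Omega)$. For $\gamma=I$ this is \cite[Corollary 2.15]{ABDG}. In general write $V=V_0+\nabla p$ with $\dv V_0=0$, where $p\in H_0^1(\Omega)$ in the first case and $\nu\cdot V_0=0$ in the second. Then $V_0\in H^s$, and $p\in H^{s+1}$ by regularity for the Dirichlet or the conormal problem for $\dv\gamma\nabla$.

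Fix $l$ and omit it from the notation. Let $\mathcal R(E,H)=(\curl H,\curl E)$ and $\mathcal M(E,H)=(\eps E,-\mu H)$, so that $L=\mathcal R+i\omega\mathcal M$. We realize $\mathcal R$ on $L^2(\Omega)$ with the condition $\nu\times E=0$. The operator $\mathcal R-\mathcal M$ is invertible, since eliminating $H$ leads to the coercive operator $\curl\mu^{-1}\curl+\eps$. Put $\mathcal K=(\mathcal R-\mathcal M)^{-1}\mathcal M$. Then
\[
L=(\mathcal R-\mathcal M)\big(I+(1+i\omega)\mathcal K\big),\qquad \mathcal M(\mathcal K+\mathcal K^2)=\mathcal R\mathcal K^2.
\]
By the second formula, pairs in the range of $\mathcal K+\mathcal K^2$ satisfy $\dv(\eps E)=\dv(\mu H)=0$ and $\nu\cdot\mu H=0$. They lie in $H^1$, so $\mathcal K+\mathcal K^2$ is compact. For $c\in\C\setminus\{1\}$,
\[
(I+c\mathcal K)\Big(I-\frac c{1-c}\mathcal K\Big)=I-\frac{c^2}{1-c}(\mathcal K+\mathcal K^2).
\]
Thus $I+c\mathcal K$ is Fredholm, of index zero by continuity in $c$. By (H2), the problem $LU=g$, $\nu\times E=0$ is uniquely solvable for $g\in L^2$.

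If $g\in H^2$, then \eqref{div}, the boundary relation $-i\omega\,\nu\cdot\mu H=\nu\cdot g^\ma$, and the regularity statement with $s=1$ and then $s=2$ give $U\in\mathcal X$. Hence $U\mapsto(LU,\nu\times E)$ is an isomorphism from $\mathcal X$ to $H^2(\Omega)\times\mathcal T$.

As $2>3/2$, the map $U\mapsto F(\cdot,U)$ is $C^\infty$ on $H^2(\Omega)$. By (H3) it vanishes at $0$ together with its differential. The theorem now follows from the inverse function theorem applied to $U\mapsto\big(L_lU_l+F_l(\cdot,U),\,\nu\times E_l\big)_{l=1}^N$.
\end{proof}

\end{document}
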